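\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator*{\slim}{s-lim}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Sg}{{\mathfrak S}}
\newcommand{\Hac}{{\mathcal H}^{({\rm ac})}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Perturbations of the Carleman operator]
{Elementary scattering theory for perturbations of the Carleman operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_0$ be the Carleman operator, and let $V$ be a self-adjoint operator such that $\la\ln t\ra^{\alpha}V\la\ln t\ra^{\alpha}$ is compact for some $\alpha>1/2$. By a theorem of D.~R.~Yafaev, the wave operators for the pair $H_0$, $H_0+V$ exist and are complete. We give a short self-contained proof that uses no resolvents. It rests on the observation that, away from zero energy, $V$ acts as a trace class perturbation, although it need not lie in any Schatten class. We also give short proofs of the formula for the resolvent of $H_0$ and, for $\alpha>1$, of the absence of the singular continuous spectrum.
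\end{abstract}

\maketitle

\section{Introduction}

{\bf 1.1.}
The Carleman operator
\[
(H_0f)(t)=\int_0^\infty (t+s)^{-1}f(s)\,ds
\]
in $L^2(\R_+)$ is the basic example of a Hankel operator with continuous spectrum. Scattering theory for its perturbations $H=H_0+V$ was constructed by D.~R.~Yafaev in \cite{Y}. Let $Q$ be multiplication by $\la\ln t\ra=(1+\ln^2t)^{1/2}$. The assumption of \cite{Y} is that $V$ is self-adjoint and
\begin{equation}\label{V}
V=Q^{-\alpha}KQ^{-\alpha}\quad\text{with a compact operator } K .
\end{equation}
The main scattering result, \cite[Theorem~5.1]{Y}, says that for $\alpha>1/2$ the wave operators exist and are complete. Our aim is to prove it, under the same assumption, by elementary means (Theorem~\ref{main}).

The proof in \cite{Y} is stationary. The resolvent of $H_0$ is calculated and shown to have H\"older continuous boundary values. The analytic Fredholm alternative, continued up to the cut, gives the limiting absorption principle for $H$ outside a closed set of measure zero. The wave operators are then obtained from the theory of smooth perturbations. For the last two steps, which contain most of the work, \cite{Y} refers to \cite[Chapter~4]{Ybook}; see \cite[Section~2]{PY} for an outline of this scheme.

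\medskip

{\bf 1.2.}
None of these steps is needed. Apart from the absolute continuity of $H_0$, we use only one property of this operator:
\begin{equation}\label{HS}
\|Q^{-\alpha}H_0\|_2^2=\int_0^\infty\!\!\int_0^\infty\frac{\la\ln t\ra^{-2\alpha}}{(t+s)^2}\,ds\,dt=\int_{-\infty}^\infty\la x\ra^{-2\alpha}dx<\infty,\quad \alpha>1/2,
\end{equation}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. A geometric series carries this property over to $H$, once a neighbourhood of zero is cut out of the spectrum (Lemma~\ref{transfer}). Hence $V$, placed between spectral projections of $H$ and $H_0$, is trace class, and the wave operators in both directions are obtained by one application of the Newton--Leibniz formula (Lemma~\ref{limit}). The complete argument is given in subsections~3.2--3.4. Its tools are the spectral theorem, the Plancherel theorem and the Riemann--Lebesgue lemma.

Two other principal results of \cite{Y} also have short proofs, which we include. In Section~2 we diagonalize $H_0$ and obtain the resolvent formula \cite[Theorem~2.3]{Y} from the same identity, with no contour integration. In Section~4 we prove the theorem on the singular spectrum \cite[Theorem~5.4]{Y}. The limiting absorption principle, the eigenfunction expansions and the eigenvalue estimates of \cite{Y} are not treated here.

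\medskip

{\bf 1.3.}
The trace class technique is classical. Lemma~\ref{Ros} is due to M.~Rosenblum \cite{R}. Lemma~\ref{limit} is a version of the local criterion of M.~Sh.~Birman \cite{B}, and its proof is a streamlined form of the argument of D.~B.~Pearson \cite{P}; see also \cite[Section~XI.3]{RS}. Both are proved here in full. Trace class methods were applied to Hankel operators by J.~S.~Howland \cite{H1,H2} and to weighted Hankel operators by E.~Fedele and A.~Pushnitski \cite{FP}.

The Kato--Rosenblum theorem itself does not cover \eqref{V}: for example, this condition holds for every compact self-adjoint operator in $L^2(1,2)$, extended by zero. Birman's criterion, in turn, requires information on the unknown spectral projections of $H$. Our contribution is Lemma~\ref{transfer}, which supplies this information, and the resulting reduction. The series used there is the usual one for solving Sylvester's operator equation.

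We claim no new method in Sections~2 and 4. The Fourier transform in Lemma~\ref{Four} is classical; it also gives the Green function of the difference operator studied in \cite{FT,LS}. Section~4 adapts the method of V.~Enss \cite{E}, in the form given to it by E.~Mourre \cite{M} and E.~B.~Davies \cite{D}.

\section{The Carleman operator and its resolvent}

{\bf 2.1.}
The unitary map $f\mapsto e^{x/2}f(e^x)$ of $L^2(\R_+)$ onto $L^2(\R)$ takes the operator with kernel $(ts)^{-1/2}r(\ln(t/s))$, where $r\in L^1(\R)$, to convolution with $r$. That is, it takes it to $\hat r(D)$, where $D=-id/dx$ and $\hat r(k)=\int e^{-ikx}r(x)\,dx$. We call $\hat r$ the symbol of this operator. We need only the even, exponentially decaying functions
\[
r_\theta(x)=\frac{\sinh((1-\theta)x)}{\sinh x},\qquad 0<\Re\theta<2 .
\]

\begin{lemma}\label{Four}
For $k\in\R$, we have $\displaystyle \hat r_\theta(k)=\frac{\pi\sin\pi\theta}{\cosh\pi k-\cos\pi\theta}$.
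\end{lemma}

\begin{proof}
For $x\ne0$,
\[
r_\theta(x)=\sum_{n=0}^\infty\big(e^{-(2n+\theta)|x|}-e^{-(2n+2-\theta)|x|}\big).
\]
The partial sums equal $(1-e^{-2N|x|})r_\theta(x)$, so the series converges in $L^1(\R)$. The Fourier transform of $e^{-a|x|}$ is $(a+ik)^{-1}+(a-ik)^{-1}$. By the partial fraction expansion of the cotangent,
\[
\hat r_\theta(k)=\sum_\pm\lim_{N\to\infty}\sum_{n=-N}^{N-1}\frac1{\theta\pm ik+2n}=\frac\pi2\sum_\pm\cot\frac{\pi(\theta\pm ik)}2 .
\]
Now use $\cot a+\cot b=2\sin(a+b)/(\cos(a-b)-\cos(a+b))$.
\end{proof}

Since $(ts)^{-1/2}r_{1/2}(\ln(t/s))=(t+s)^{-1}$, the symbol of $H_0$ is
\begin{equation}\label{lam}
\lambda(k)=\pi/\cosh\pi k .
\end{equation}
This function maps each of the half-lines $\pm k>0$ diffeomorphically onto $(0,\pi)$. So $H_0$ is bounded and purely absolutely continuous, with spectrum $[0,\pi]$ of multiplicity two. Nothing else from this section is used later.

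\medskip

{\bf 2.2.}
The other values of $\theta$ give the resolvent. For $z\in\C\setminus[-\pi,\pi]$, take the branch of $\sqrt{z^2-\pi^2}$ that is positive for $z>\pi$, and put $q=(\pi-i\sqrt{z^2-\pi^2})/z$. Then
\begin{equation}\label{q}
q^{\mp1}=(\pi\pm i\sqrt{z^2-\pi^2})/z .
\end{equation}
In particular, $q+q^{-1}=2\pi/z$, so that $q\notin[0,\infty)$. We may therefore define ${\bf k}(z)=\pi^{-1}\ln q$ with $\arg q\in(0,2\pi)$.

\begin{theorem}[{\cite[Theorem~2.3]{Y}}]\label{res}
For $z\in\C\setminus[-\pi,\pi]$, we have $(H_0-zI)^{-1}=-z^{-1}(I+{\bf A}(z))$, where ${\bf A}(z)$ has the kernel
\[
\frac{(ts)^{-1/2}}{\sqrt{z^2-\pi^2}}\,\rho(t/s;z),\qquad
\rho(u;z)=\frac{u^{i{\bf k}(z)}}{u^{-2}-1}+\frac{u^{-i{\bf k}(z)}}{u^2-1}.
\]
\end{theorem}

\begin{proof}
Put $\theta=2+i{\bf k}(z)$. Then $0<\Re\theta<2$ and
\[
\rho(u;z)=\frac{u^{2-\theta}-u^\theta}{u^2-1}=r_\theta(\ln u).
\]
Since $e^{i\pi\theta}=q^{-1}$, formula \eqref{q} gives $z\cos\pi\theta=\pi$ and $z\sin\pi\theta=\sqrt{z^2-\pi^2}$. By Lemma~\ref{Four}, the symbol of ${\bf A}(z)$ is
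\[
\frac{\hat r_\theta(k)}{z\sin\pi\theta}=\frac{\pi}{z\cosh\pi k-\pi}=\frac{\lambda(k)}{z-\lambda(k)} .
\]
Thus $I+{\bf A}(z)=z(zI-H_0)^{-1}$.
\end{proof}

The formula extends to $z\in[-\pi,0)$ by continuity, because $r_\theta/\sin\pi\theta$ is continuous in $L^1(\R)$ on the strip $0<\Re\theta<2$, including the point $\theta=1$.

\section{Scattering theory}

{\bf 3.1.}
Let $\Hac$ be the absolutely continuous subspace of $H=H_0+V$. Here is the main result.

\begin{theorem}[{\cite[Theorem~5.1]{Y}}]\label{main}
Suppose that $V=V^*$ satisfies \eqref{V} with $\alpha>1/2$. Then:

$1^0$ The wave operators $W_\pm=\slim_{T\to\pm\infty}e^{iHT}e^{-iH_0T}$ exist.

$2^0$ They are isometric, and $HW_\pm=W_\pm H_0$.

$3^0$ They are complete, that is, $\Ran W_\pm=\Hac$.
\end{theorem}

\begin{corollary}
The absolutely continuous part of $H$ is unitarily equivalent to $H_0$. Its spectrum is $[0,\pi]$ and has multiplicity two.
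\end{corollary}

We write $G=Q^{-\alpha}$, so that $V=GKG$. The Hilbert--Schmidt class is denoted by $\Sg_2$. For a bounded self-adjoint operator $A$ and $\delta>0$, let $P_\delta(A)$ be its spectral projection for the set $\{\mu:|\mu|>\delta\}$.

\medskip

{\bf 3.2.}
The first step is to pass from $H_0$ to $H$ in \eqref{HS}.

\begin{lemma}\label{transfer}
For every $\delta>0$, the operators $GP_\delta(H)$ and $GP_\delta(H_0)$ belong to $\Sg_2$.
\end{lemma}

\begin{proof}
Let $Z$ be the inverse of $H$ on $\Ran P_\delta(H)$, extended by zero to the orthogonal complement. Then $HZ=P_\delta(H)$, $P_\delta(H)Z=Z$ and $\|Z\|\le\delta^{-1}$. So the bounded operator $X=GP_\delta(H)$ satisfies
\[
X=G(H_0+GKG)Z=GH_0Z+G^2KXZ .
\]
Write the compact operator $G^2K$ as $F+L$, where $F$ has finite rank and $\|L\|\le\delta/2$. Then
\[
X=Y+LXZ,\qquad Y=GH_0Z+FXZ,
\]
and $Y\in\Sg_2$ by \eqref{HS}. Since $\|L\|\,\|Z\|\le1/2$, iteration gives $X=\sum_{n\ge0}L^nYZ^n$, whence $\|X\|_2\le2\|Y\|_2$. The assertion on $H_0$ is the case $K=0$.
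\end{proof}

{\bf 3.3.}
The next two lemmas concern arbitrary bounded self-adjoint operators $A$ and $B$ in a separable Hilbert space. A vector $f$ is called absolutely continuous if its spectral measure for $B$ has the form $m(\mu)\,d\mu$. We put $f_T=e^{-iBT}f$. For such a vector, $f_T\to0$ weakly as $|T|\to\infty$ by the Riemann--Lebesgue lemma. Hence $\|Cf_T\|\to0$ for every compact operator $C$.

\begin{lemma}\label{Ros}
If the density $m$ of $f$ is bounded and $F\in\Sg_2$, then
\[
\int_{-\infty}^\infty\|Ff_T\|^2dT\le2\pi\|m\|_\infty\|F\|_2^2 .
\]
\end{lemma}

\begin{proof}
Identify the cyclic subspace of $f$ with $L^2(\R;m\,d\mu)$ so that $f=1$ and $B$ is multiplication by $\mu$. Let $\eta$ be the projection of a vector $g$ on this subspace. Then $(f_T,g)=\int e^{-i\mu T}\bar\eta m\,d\mu$, and the Plancherel theorem gives
\[
\int_{-\infty}^\infty|(f_T,g)|^2dT=2\pi\int|\eta|^2m^2d\mu\le2\pi\|m\|_\infty\|g\|^2 .
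\]
Sum this over $g=F^*e_n$, where $\{e_n\}$ is an orthonormal basis.
\end{proof}

\begin{lemma}\label{limit}
Suppose that $A-B$ is compact and that, for every $\delta>0$,
\begin{equation}\label{fact}
P_\delta(A)(A-B)P_\delta(B)=F_1^*F_2\quad\text{with some } F_1,F_2\in\Sg_2 .
\end{equation}
Then $e^{iAT}e^{-iBT}f$ converges as $T\to\pm\infty$ for every absolutely continuous vector $f$.
\end{lemma}

\begin{proof}
It suffices to consider $T\to+\infty$, since $A,B$ may be replaced by $-A,-B$. The vector $f$ is the limit of its spectral projections on the sets $\{\mu:|\mu|>1/n,\ m(\mu)\le n\}$. So we may assume that $m$ is bounded and vanishes near zero. Then $f=Bh$ for an absolutely continuous vector $h$, and $P_\delta(B)f=f$ for all small $\delta$. Fix such a $\delta$ and put $P=P_\delta(A)$.

We first show that $u(T)=Pe^{iAT}f_T$ converges. By \eqref{fact},
\[
u'(T)=ie^{iAT}F_1^*F_2f_T .
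\]
For $S<T$, the operator
\[
\Gamma=P\big(e^{iAT}e^{-iBT}-e^{iAS}e^{-iBS}\big)=iP\int_S^Te^{iA\tau}(A-B)e^{-iB\tau}d\tau
\]
is compact, and $\|\Gamma\|\le2$. Therefore
\[
u(T+r)-u(S+r)=e^{iAr}\Gamma f_r\to0\quad\text{as } r\to\infty .
\]
Differentiating the squared norm of this vector in $r$ and integrating back, we get
\[
\|u(T)-u(S)\|^2=-2\Re\int_0^\infty\big(u'(T+r)-u'(S+r),e^{iAr}\Gamma f_r\big)\,dr .
\]
For $\tau=S$ and $\tau=T$, we have
\[
\big|\big(u'(\tau+r),e^{iAr}\Gamma f_r\big)\big|\le\|F_2f_{\tau+r}\|\,\|F_1e^{-iA\tau}\Gamma f_r\| .
\]
Apply the Schwarz inequality in $r$ and Lemma~\ref{Ros} with $F=F_1e^{-iA\tau}\Gamma$, for which $\|F\|_2\le2\|F_1\|_2$. This yields
\[
\|u(T)-u(S)\|^2\le8\,(2\pi\|m\|_\infty)^{1/2}\|F_1\|_2\Big(\int_S^\infty\|F_2f_r\|^2dr\Big)^{1/2}.
\]
By Lemma~\ref{Ros} with $F=F_2$, the right-hand side tends to zero as $S\to\infty$. Thus $u(T)$ converges.

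The remaining part of $e^{iAT}f_T$ is small. Indeed, $f_T=Ah_T-(A-B)h_T$ and $\|(I-P)A\|\le\delta$, so that
\[
\|e^{iAT}f_T-u(T)\|=\|(I-P)f_T\|\le\delta\|h\|+\|(A-B)h_T\|=\delta\|h\|+o(1).
\]
Consequently,
\[
\limsup_{S,T\to\infty}\|e^{iAT}f_T-e^{iAS}f_S\|\le2\delta\|h\| .
\]
Since $h$ does not depend on $\delta$, the left-hand side is zero.
\end{proof}

{\bf 3.4.}
We can now put the two steps together.

\begin{proof}[Proof of Theorem~\ref{main}]
The operator $V$ is compact. By Lemma~\ref{transfer},
\[
P_\delta(H)VP_\delta(H_0)=\big(GP_\delta(H)\big)^*\big(KGP_\delta(H_0)\big)
\]
is a product of two Hilbert--Schmidt operators, and so is its adjoint. Thus Lemma~\ref{limit} applies both to $(A,B)=(H,H_0)$ and to $(A,B)=(H_0,H)$.

Since $H_0$ is purely absolutely continuous, the first pair gives $1^0$. Being strong limits of unitary operators, the $W_\pm$ are isometric. Shifting $T$ in their definition, we find that $e^{iHs}W_\pm=W_\pm e^{iH_0s}$ for all $s$. This proves $2^0$. It also shows that the spectral measure of $W_\pm f$ for $H$ equals that of $f$ for $H_0$, whence $\Ran W_\pm\subset\Hac$.

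Conversely, let $g\in\Hac$. The second pair gives the limits $f_\pm=\lim_{T\to\pm\infty}e^{iH_0T}e^{-iHT}g$. Then
\[
\|e^{iHT}e^{-iH_0T}f_\pm-g\|=\|f_\pm-e^{iH_0T}e^{-iHT}g\|\to0\quad\text{as } T\to\pm\infty,
\]
so that $g=W_\pm f_\pm$. This proves $3^0$.
\end{proof}

{\bf 3.5.}
The proof gives slightly more than was stated. First, the weight $\la\ln t\ra^{-\alpha}$ can be replaced by any bounded real function $w$ with $\int_0^\infty w(t)^2t^{-1}dt<\infty$, since it enters only through \eqref{HS}.

Second, suppose that $V=V^*$ and, instead of \eqref{V}, that $VQ^\alpha\in\Sg_2$ for some $\alpha>1/2$. Then $VP_\delta(H_0)=(VQ^\alpha)(GP_\delta(H_0))$ is already a product of two Hilbert--Schmidt operators, and the conclusions of Theorem~\ref{main} follow as before. Since $\int_0^t\la\ln s\ra^{2\alpha}ds\le Ct\la\ln t\ra^{2\alpha}$, this covers Hankel operators $V$ with real kernels $v(t+s)$ such that
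\[
\int_0^\infty|v(t)|^2\la\ln t\ra^{2\alpha}\,t\,dt<\infty .
\]
The corresponding condition \cite[(5.4)]{Y} has the exponent $4\alpha$ in place of $2\alpha$.

\section{The singular spectrum}

{\bf 4.1.}
In this section we use the variable $x=\ln t$. Thus $H_0=\lambda(D)$ with $\lambda$ given by \eqref{lam}, and $G$ is multiplication by $\la x\ra^{-\alpha}$. Let $\chi_\pm$ be multiplication by the characteristic function of $\R_\pm$.

\begin{lemma}\label{prop}
Let $\psi\in C_0^\infty(-\infty,0)$ be real, and let $J$ be one of the four operators $\psi(\pm D)\chi_+$, $\psi(\pm D)\chi_-$. Then
\[
\|Ge^{-iH_0T}J\|\le C|T|^{-\alpha}
\]
either for all $T\ge1$ or for all $T\le-1$.
\end{lemma}

\begin{proof}
Consider $J=\psi(D)\chi_+$ and $T\ge1$. The other cases follow by the reflection $x\mapsto-x$ and by complex conjugation, which changes the signs of $D$ and $T$. The operator $e^{-iH_0T}\psi(D)$ is convolution with
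\[
\kappa_T(\xi)=(2\pi)^{-1}\int e^{i(k\xi-T\lambda(k))}\psi(k)\,dk .
\]
Choose $c>0$ so that $\lambda'\ge2c$ on the support of $\psi$. For $\xi\le cT$, the derivative of the phase is at least $2cT-\xi\ge cT$ in absolute value, and its higher derivatives are $O(T)$. Integrating by parts $N$ times, we get $|\kappa_T(\xi)|\le C_N(2cT-\xi)^{-N}$.

If $x\le cT$ and $y\ge0$, then $x-y\le cT$. By Young's inequality, the norm of $e^{-iH_0T}J$ as a map into $L^2(-\infty,cT)$ is therefore at most $\int_{-\infty}^{cT}|\kappa_T|\,d\xi=O(T^{1-N})$. For $x>cT$, we use $\la x\ra^{-\alpha}\le(cT)^{-\alpha}$. It remains to take $N\ge\alpha+1$.
\end{proof}

{\bf 4.2.}
For $\alpha>1$ this bound is integrable in time, which leads to the last result.

\begin{theorem}[{\cite[Theorem~5.4]{Y}}]\label{sing}
Suppose that $V=V^*$ satisfies \eqref{V} with $\alpha>1$. Then the singular continuous spectrum of $H$ is empty. Every compact interval not containing $0$ and $\pi$ contains only finitely many eigenvalues of $H$, counted with multiplicity.
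\end{theorem}

\begin{proof}
Let $\Delta$ be such an interval. Choose a real $\varphi\in C_0^\infty(\R\setminus\{0,\pi\})$ equal to $1$ on $\Delta$. Then $\varphi(\lambda(k))=\psi(k)+\psi(-k)$ with $\psi\in C_0^\infty(-\infty,0)$, so $\varphi(H_0)$ is the sum of the four operators $J$ of Lemma~\ref{prop}. For each of them and a suitable sign, the integral
\[
(W_\pm-I)J=i\int_0^{\pm\infty}e^{iHT}GK\,Ge^{-iH_0T}J\,dT
\]
converges in norm, and hence it is compact.

Let $\Pi$ be the orthogonal projection on the singular subspace of $H$. Since $\Pi W_\pm=0$, all four operators $\Pi J$ are compact, and so is $\Pi\varphi(H_0)$. The difference $\varphi(H)-\varphi(H_0)$ is compact as well, as one sees by approximating $\varphi$ by polynomials. Thus $\Pi\varphi(H)$ is compact. If $E$ is the spectral measure of $H$, it follows that the projection $\Pi E(\Delta)=\Pi\varphi(H)E(\Delta)$ is compact and so has finite rank. Both assertions follow, because countably many intervals $\Delta$ cover $\R\setminus\{0,\pi\}$.
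\end{proof}

\end{document}
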